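\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\DD}{\mathbb{D}}

\begin{document}
\title{A short proof of the Fisher information bound for SDEs with small noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dung and Hang that the rescaled solution of a stochastic differential equation with noise of size $\e$ is within Fisher information distance $O(\e^2)$ of its normal limit. The proof compares the solution directly with a Wiener integral, using the inversion $x\mapsto x/|x|^2$ of a Hilbert space. It also shows that their negative moment hypothesis holds whenever the limiting variance is positive, and it yields a bound that is sharp in both $\e$ and time.
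\end{abstract}

\section{Introduction}
Let $F$ be a random variable whose density $p_F$ is absolutely continuous, and let $\rho_F=p_F'/p_F$ be its score. The Fisher information distance from $F$ to $N\sim\mathcal N(0,\beta^2)$ is
$$I(F\|N):=E\bigg[\Big(\rho_F(F)+\frac{F}{\beta^2}\Big)^2\bigg].$$
It controls relative entropy, and hence total variation. For sums of independent variables, its rate of decay was studied in \cite{JB,BCG}. Nourdin and Nualart \cite{NN} treated multiple Wiener--It\^o integrals by Malliavin calculus. Dung and Hang \cite{DH} extended their method and applied it to the equation
\begin{equation}\label{sde}
X_{\e,t}=X_0+\int_0^tb(s,X_{\e,s})ds+\e\int_0^t\sigma(s,X_{\e,s})dB_s,\quad t\in[0,T],
\end{equation}
with $X_0\in\mathbb R$, $\e\in(0,1)$ and $B$ a Brownian motion. Let $x_t$ be the solution for $\e=0$. Their main result \cite[Theorem 4.1]{DH} states that, under a negative moment hypothesis,
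$$\tilde X_{\e,t}:=\frac{X_{\e,t}-x_t}{\e}$$
is at distance $O(\e^2)$ from a normal law, with explicit dependence on $t$. The proof is built on the Clark--Ocone formula and the variable $\Theta=\int_0^TD_rF\,E[D_rF|\mathcal F_r]dr$ for $F=\tilde X_{\e,t}$. It uses an $L^4$ Poincar\'e inequality and separate estimates for $DF$, $D^2F$, the mean of $F$, its variance, $\Theta^{-1}$ and $D\Theta$. Liu and Yu \cite{LY} follow the same scheme for distribution-dependent equations with fractional noise. We know of no other proof.

The purpose of this paper is to give a simpler one. Theorem \ref{general} bounds $\sqrt{I(F\|N)}$ by the Sobolev distance from $F$ to a Wiener integral, with a factor involving a negative moment of $|DF|$. For equation \eqref{sde}, this distance is read off from the variation of constants formula (Proposition \ref{expansion}), and the negative moment comes from the exponential martingale inequality (Proposition \ref{negative}). These three steps are the whole proof. The variable $\Theta$, the Poincar\'e inequality, the mean and variance computations and the equation for $D^2F$ are not needed. The outcome, Theorem \ref{main}, is stronger than \cite[Theorem 4.1]{DH}, which we recover in Corollary \ref{DHform}.

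Several ingredients are borrowed. The representation of the score through $\delta(DF/|DF|^2)$ is that of \cite{NN}. Bally and Caramellino \cite{BC} estimated the difference of two densities by the Sobolev distance between the functionals, and Theorem \ref{general} is in the same spirit. Small noise expansions in Sobolev norms go back to Watanabe \cite{W}, and a first-order comparison with the Gaussian limit appears in \cite{DH} in the study of optimality. Our use of the exponential inequality is an elementary case of the idea behind Norris's lemma \cite{No}.

Section \ref{prelim} lists the textbook facts we need, and Section \ref{abstract} proves the general bound. Section \ref{sdes} treats equation \eqref{sde}. Its last two subsections are complements, on lower bounds and on additive functionals, and play no part in the main proof. No result of \cite{DH} is used. In particular, the abstract bounds of \cite[Section 3]{DH} are bypassed rather than reproved.

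\section{Preliminaries}\label{prelim}
We follow \cite{N}. Put $\HH=L^2[0,T]$ and $B(h)=\int_0^Th(r)dB_r$ for $h\in\HH$. We write $|\cdot|$ for the norms of $\mathbb R$, $\HH$ and $\HH^{\otimes2}$, and $\|Y\|_p=(E|Y|^p)^{1/p}$. The Malliavin derivative is $D$, its adjoint is $\delta$, and the space $\DD^{k,p}$ carries the norm $\|Y\|_{k,p}=\sum_{j=0}^k\|D^jY\|_p$. In this section $k\in\{0,1,2\}$ and $p\ge2$.

\medskip\noindent{\it Divergence.} We have $\delta(h)=B(h)$ for $h\in\HH$. Every $u\in\DD^{1,2}(\HH)$ is in the domain of $\delta$, and \cite[Proposition 1.3.1]{N}
\begin{equation}\label{div}
\|\delta(u)\|_2\le\|u\|_2+\|Du\|_2 .
\end{equation}

\noindent{\it Chain rule.} Let $g\in C^2(\mathbb R)$ satisfy $g(0)=0$ and $|g'|,|g''|\le K$. From $Dg(Y)=g'(Y)DY$ and $D^2g(Y)=g'(Y)D^2Y+g''(Y)DY\otimes DY$ we get
\begin{equation}\label{chain}
\|g(Y)\|_{1,p}\le K\|Y\|_{1,p},\qquad \|g(Y)\|_{2,p}\le K\big(\|Y\|_{2,p}+\|Y\|_{1,2p}^2\big).
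\end{equation}
If also $g'(0)=0$, then $|g'(y)|\le\|g''\|_\infty|y|$ and $|g(y)|\le\|g''\|_\infty y^2$, so that
\begin{equation}\label{chain2}
\|g(Y)\|_{2,p}\le\|g''\|_\infty\|Y\|_{2,2p}^2 .
\end{equation}

\noindent{\it Integrals.} If $u$ is adapted and the right-hand side below is finite, both integrals on the left belong to $\DD^{k,p}$ and
\begin{equation}\label{int}
\Big\|\int_0^su_rdr\Big\|_{k,p}^2+\Big\|\int_0^su_rdB_r\Big\|_{k,p}^2\le C_{p,T}\int_0^s\|u_r\|_{k,p}^2dr .
\end{equation}
Indeed, for $\theta,\eta\le s$ the first two derivatives of the It\^o integral are $u_\theta+\int_0^sD_\theta u_rdB_r$ and $D_\eta u_\theta+D_\theta u_\eta+\int_0^sD^2_{\eta,\theta}u_rdB_r$ \cite[Section 1.3]{N}. One then applies the Hilbert-valued Burkholder--Davis--Gundy inequality and Minkowski's inequality.

\medskip\noindent{\it Limits.} If $Y_n\to Y$ in $L^p$ and $\|Y_n\|_{k,p}\le K$ for all $n$, then $Y\in\DD^{k,p}$ and $\|Y\|_{k,p}\le K$, by weak compactness \cite[Lemma 1.5.3]{N}.

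\medskip\noindent{\it Exponential inequality.} Let $M$ be a continuous local martingale with $M_0=0$. For $z,v>0$ we have \cite[Chapter IV, (3.16)]{RY}
\begin{equation}\label{exp}
P\Big(\sup_{s\le t}|M_s|\ge z,\ \langle M\rangle_t\le v\Big)\le2e^{-z^2/(2v)} .
\end{equation}

\section{A general Fisher information bound}\label{abstract}
\begin{theorem}\label{general}
Let $F\in\DD^{2,4}$ satisfy $E|DF|^{-8}<\infty$. Let $h\in\HH\setminus\{0\}$ and $N\sim\mathcal N(0,|h|^2)$. Then $F$ has an absolutely continuous density, and
$$\sqrt{I(F\|N)}\le\max\Big\{|h|^{-2},\,\big\||DF|^{-2}\big\|_4\Big\}\,\|F-B(h)\|_{2,4}.$$
\end{theorem}
\begin{proof}
Expanding the square shows that the inversion $\iota(x)=x/|x|^2$ of $\HH$ satisfies the classical identity
$$|\iota(x)-\iota(y)|=\frac{|x-y|}{|x|\,|y|}.$$
Put $R=F-B(h)$ and $u=\iota(DF)$, and note that $DR=DF-h$ and $D^2R=D^2F$. We claim that $u\in\DD^{1,2}(\HH)$ and
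\begin{equation}\label{inv}
|u-\iota(h)|=\frac{|DR|}{|h|\,|DF|},\qquad|Du|\le\frac{|D^2R|}{|DF|^2}.
\end{equation}
The equality is the identity above. For the rest, apply the chain rule to $\iota_\eta(x)=x/(\eta+|x|^2)$ with $\eta>0$. Its derivative $\frac1{\eta+|x|^2}\big(\mathrm{Id}-\frac{2x\otimes x}{\eta+|x|^2}\big)$ has operator norm at most $(\eta+|x|^2)^{-1}$. As $\eta\to0$, both $\iota_\eta(DF)$ and its Malliavin derivative converge in $L^2$, being dominated by $|DF|^{-1}$ and $|D^2F|\,|DF|^{-2}$. Since $D$ is closed, the claim follows.

Because $\langle DF,u\rangle=1$, every $\varphi\in C_c^\infty(\mathbb R)$ satisfies
\begin{equation}\label{ibp}
E[\varphi'(F)]=E\langle D\varphi(F),u\rangle=E[\varphi(F)\delta(u)].
\end{equation}
Thus the distributional derivative of the law $\nu$ of $F$ is the finite signed measure $\rho\,\nu$, where $\rho(x)=-E[\delta(u)|F=x]$. So $\nu$ has a density $p_F$, and $p_F'=\rho\,p_F\in L^1(\mathbb R)$. Hence $p_F$ is absolutely continuous with score $\rho$. As $\delta(\iota(h))=B(h)/|h|^2$, we obtain
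$$\rho_F(F)+\frac F{|h|^2}=E\Big[\frac R{|h|^2}-\delta\big(u-\iota(h)\big)\,\Big|\,F\Big].$$
Taking $L^2$ norms and using \eqref{div} and \eqref{inv},
$$\sqrt{I(F\|N)}\le\frac{\|R\|_2}{|h|^2}+\bigg\|\frac{|DR|}{|h|\,|DF|}\bigg\|_2+\bigg\|\frac{|D^2R|}{|DF|^2}\bigg\|_2 .$$
H\"older's inequality and $\||DF|^{-1}\|_4\le\||DF|^{-2}\|_4^{1/2}$ finish the proof.
\end{proof}

\section{Sharp Fisher information bounds for small noise SDEs}\label{sdes}
Primes denote derivatives in the space variable. The assumptions are those of \cite{DH}; the third is needed only for additive functionals.
\begin{itemize}
\item[$(A_1)$] $b,\sigma:[0,T]\times\mathbb R\to\mathbb R$ are measurable, and $|b(t,x)|+|\sigma(t,x)|\le L(1+|x|)$.
\item[$(A_2)$] $b$ and $\sigma$ are $C^2$ in $x$, and $|b'|,|b''|,|\sigma'|,|\sigma''|\le L$.
\item[$(A_3)$] $f:[0,T]\times\mathbb R\to\mathbb R$ is measurable and has two derivatives in $x$, the functions $f,f',f''$ grow at most polynomially, and $\inf f'>0$.
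\end{itemize}
Define
$$e_{r,t}:=e^{\int_r^tb'(u,x_u)du},\quad h_t(r):=\sigma(r,x_r)e_{r,t}\mathbf 1_{\{r\le t\}},\quad U_t:=B(h_t),\quad\beta_t:=|h_t|,$$
and let $N_t\sim\mathcal N(0,\beta_t^2)$. Constants $C$ may change from line to line. They depend only on $L$, $T$, $X_0$ and, where these occur, on $f$ and the exponents. They never depend on $\e$ or $t$. Since $e^{-LT}\le e_{r,t}\le e^{LT}$ and $\sigma(r,x_r)$ is bounded,
\begin{equation}\label{beta}
\beta_s\le C\beta_t\quad\text{and}\quad\beta_t^2\le Ct,\qquad0\le s\le t\le T.
\end{equation}

\begin{theorem}\label{main}
Assume $(A_1)$ and $(A_2)$. For all $\e\in(0,1)$ and all $t\in(0,T]$ with $\beta_t>0$,
\begin{equation}\label{mainbound}
I(\tilde X_{\e,t}\|N_t)\le C\,\frac{t}{\beta_t^2}\,\e^2 .
\end{equation}
\end{theorem}

The theorem of Dung and Hang is the case $p_0>16$ of the next statement.

\begin{cor}\label{DHform}
Assume $(A_1)$ and $(A_2)$. Let $\e\in(0,1)$, $t\in(0,T]$ and $Q:=\int_0^t\sigma^2(r,X_{\e,r})dr$. If $m:=(E[Q^{-p_0}])^{1/p_0}$ is finite for some $p_0>0$, then $\beta_t>0$ and
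$$I(\tilde X_{\e,t}\|N_t)\le C\Big(\frac{t^4}{\beta_t^4}+\frac{t^4}{\beta_t^4}\,m^2+t^4m^4\Big)\e^2 .$$
\end{cor}
\begin{proof}
If $\beta_t=0$, then $\sigma(r,x_r)=0$ for almost every $r\le t$. In that case $x$ solves \eqref{sde} on $[0,t]$, and uniqueness gives $Q=0$, which is excluded. Next, $E[Q]\le Ct$ by $(A_1)$ and the usual second moment bound for \eqref{sde}. Jensen's inequality then gives $1\le mE[Q]\le Ctm$. With \eqref{beta}, we conclude that $t/\beta_t^2\le Ct^2/\beta_t^4\le Ct^4m^2/\beta_t^4$.
\end{proof}

The intermediate bound $Ct^2\e^2/\beta_t^4$ also contains \cite[Corollary 4.1]{DH}, with no regularity in time required of $\sigma$. We now state the two complements.

\begin{theorem}\label{lower}
Assume $(A_1)$, $(A_2)$ and $\beta_t>0$. Put
$$V_t:=\frac12\int_0^te_{r,t}\,b''(r,x_r)U_r^2dr+\int_0^te_{r,t}\,\sigma'(r,x_r)U_rdB_r .$$
Then
$$\liminf_{\e\to0}\e^{-2}I(\tilde X_{\e,t}\|N_t)\ge\beta_t^{-6}\,\big\|E[\delta(V_th_t)|U_t]\big\|_2^2 .$$
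\end{theorem}

\begin{rem}
(i) Take $b=0$, $\sigma(t,x)=x$ and $X_0>0$. Then $X_{\e,t}$ is lognormal and $\beta_t^2=X_0^2t$. With $\tau=\e^2t$, a Gaussian integration gives
$$\beta_t^2\,I(\tilde X_{\e,t}\|N_t)=(1+\tau)e^{3\tau}-2+\frac{e^\tau-1}\tau=\frac92\tau+O(\tau^2).$$
So \eqref{mainbound} is sharp in both $\e$ and $t$.

(ii) The lower bound stated in \cite[Theorem 4.2]{DH} is $\frac14\beta_t^{-4}\|E[\delta(V_th_t)|U_t]\|_1^2$. Theorem \ref{lower} implies it when $\beta_t\le2$. For large $\beta_t$ the power of $\beta_t$ has to be changed. In the example above, that expression is positive and independent of $X_0$, whereas the limit equals $9/(2X_0^2)$.
\end{rem}

\begin{theorem}\label{additive}
Assume $(A_1)$--$(A_3)$. For $\e\in(0,1)$ and $t\in(0,T]$, put
$$\tilde Y_{\e,t}:=\frac1\e\int_0^t\big(f(s,X_{\e,s})-f(s,x_s)\big)ds,\qquad\bar h_t:=\int_0^tf'(s,x_s)h_sds,\qquad\gamma_t:=|\bar h_t|,$$
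and $\bar Q:=\int_0^t(t-r)^2\sigma^2(r,X_{\e,r})dr$. Let $Z_t\sim\mathcal N(0,\gamma_t^2)$. If $\bar m:=(E[\bar Q^{-p_0}])^{1/p_0}$ is finite for some $p_0>4$, then
$$I(\tilde Y_{\e,t}\|Z_t)\le C\Big(\frac{t^4}{\gamma_t^4}+t^4\bar m^2\Big)\e^2 .$$
\end{theorem}

Since $1\le\bar mE[\bar Q]\le Ct^3\bar m$, we have $t^4\bar m^2\le Ct^{10}\bar m^4$. So this contains \cite[Theorem 4.3]{DH}.

\subsection{Two estimates for Malliavin derivatives}
From now on $(A_1)$ and $(A_2)$ are in force and $t$ is fixed. We write $X_s=X_{\e,s}$, $F_s=\tilde X_{\e,s}$ and $\beta=\beta_t$.

\begin{proposition}\label{expansion}
For $p\ge2$ and $s\le t$, we have $F_s\in\DD^{2,p}$ and
$$\|F_s\|_{2,p}\le C\beta,\qquad\|F_s-U_s\|_{2,p}\le C\e\sqrt t\,\beta .$$
\end{proposition}
\begin{proof}
Consider the Taylor remainders
$$a_r(y):=\frac{b(r,x_r+\e y)-b(r,x_r)}\e-b'(r,x_r)y,\qquad c_r(y):=\sigma(r,x_r+\e y)-\sigma(r,x_r).$$
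They satisfy
\begin{equation}\label{ac}
a_r(0)=a_r'(0)=c_r(0)=0,\qquad|a_r'|\le2L,\qquad|a_r''|,|c_r'|,|c_r''|\le L\e .
\end{equation}
We have $dF_r=\big(b'(r,x_r)F_r+a_r(F_r)\big)dr+\big(\sigma(r,x_r)+c_r(F_r)\big)dB_r$ and $F_0=0$. Variation of constants gives
\begin{equation}\label{mild}
F=U+\Phi(F),\qquad\Phi(Y)_s:=\int_0^se_{r,s}\,a_r(Y_r)dr+\int_0^se_{r,s}\,c_r(Y_r)dB_r,
\end{equation}
and by \eqref{int},
\begin{equation}\label{Phi}
\|\Phi(Y)_s\|_{k,p}^2\le C\int_0^s\big(\|a_r(Y_r)\|_{k,p}^2+\|c_r(Y_r)\|_{k,p}^2\big)dr .
\end{equation}

The first bound follows from the usual Picard argument (compare \cite[Section 2.2]{N}). Let $F^0=0$ and $F^{n+1}=U+\Phi(F^n)$. Since $a_r$ and $c_r$ are uniformly Lipschitz, $F_s^n\to F_s$ in every $L^p$. By \eqref{beta}, $\|U_s\|_{2,p}\le C\beta$ for $s\le t$. Hence \eqref{Phi} and \eqref{chain} give
\begin{align*}
\|F_s^{n+1}\|_{1,p}^2&\le C\beta^2+C\int_0^s\|F_r^n\|_{1,p}^2dr,\\
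\|F_s^{n+1}\|_{2,p}^2&\le C\beta^2+C\int_0^s\big(\|F_r^n\|_{2,p}^2+\|F_r^n\|_{1,2p}^4\big)dr .
\end{align*}
By induction on $n$, the first line yields $\|F_s^n\|_{1,p}^2\le C\beta^2e^{Cs}$ for every $p$. The last term of the second line is therefore at most $C\beta^4\le C\beta^2$, and the same induction yields $\|F_s^n\|_{2,p}\le C\beta$. Letting $n\to\infty$, we get $F_s\in\DD^{2,p}$ and $\|F_s\|_{2,p}\le C\beta$.

Now use the factor $\e$ in \eqref{ac}. By \eqref{chain2} and \eqref{chain},
$$\|a_r(F_r)\|_{2,p}\le C\e\beta^2,\qquad\|c_r(F_r)\|_{2,p}\le C\e(\beta+\beta^2).$$
Both are at most $C\e\beta$, so \eqref{Phi} with $Y=F$ gives the second bound.
\end{proof}

\begin{proposition}\label{negative}
If $\beta>0$, then $\big\||DF_t|^{-2}\big\|_p\le C\beta^{-2}$ for every $p\ge1$.
\end{proposition}
\begin{proof}
As in \cite{DH}, we first reduce to $Q=\int_0^t\sigma^2(r,X_r)dr$. The classical formula for the derivative of a scalar diffusion, obtained by solving the linear equation of \cite[Theorem 2.2.1]{N}, reads
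\begin{equation}\label{DF}
D_rF_s=\sigma(r,X_r)\,e^{\Lambda_s-\Lambda_r}\mathbf 1_{\{r\le s\}},
\end{equation}
where
$$\Lambda_s:=\int_0^s\Big(b'-\frac{\e^2}2(\sigma')^2\Big)(u,X_u)du+\e\int_0^s\sigma'(u,X_u)dB_u .$$
Hence $|DF_t|^2\ge e^{-4\Lambda^*}Q$ with $\Lambda^*=\sup_{s\le T}|\Lambda_s|$. The integrands in $\Lambda$ are bounded, so by \eqref{exp} the variable $\Lambda^*$ has Gaussian tails, uniformly in $\e$. Thus $\|e^{4\Lambda^*}\|_p\le C$ for every $p$, and it suffices to bound all moments of $\beta^2/Q$.

Let $M_s=\int_0^s\sigma(r,X_r)dB_r$ and $M^*=\sup_{s\le t}|M_s|$, so that $\langle M\rangle_t=Q$. Gronwall's lemma, applied pathwise to \eqref{sde}, gives $|X_s-x_s|\le e^{LT}M^*$ for $s\le t$. Therefore $|\sigma(r,x_r)|\le|\sigma(r,X_r)|+Le^{LT}M^*$. Taking norms in $L^2[0,t]$, we find $K=K(L,T)$ such that
$$\beta\le K\big(\sqrt Q+M^*\big).$$
If $y\ge4K^2$ and $Q\le\beta^2/y$, this forces $M^*\ge\beta/(2K)$. So \eqref{exp} gives
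$$P\Big(\frac{\beta^2}Q\ge y\Big)\le P\Big(M^*\ge\frac\beta{2K},\ \langle M\rangle_t\le\frac{\beta^2}y\Big)\le2e^{-y/(8K^2)},\qquad y\ge4K^2 .$$
Every moment of $\beta^2/Q$ is thus bounded independently of $\e$ and $t$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Apply Theorem \ref{general} to $F_t$ and $h_t$. By Propositions \ref{expansion} and \ref{negative},
$$\sqrt{I(F_t\|N_t)}\le\frac C{\beta^2}\,\|F_t-U_t\|_{2,4}\le\frac{C\e\sqrt t}\beta ,$$
which is \eqref{mainbound}.\hfill$\square$

\subsection{Proof of Theorem \ref{lower}}
We use the Cram\'er--Rao argument with Hermite test functions (compare \cite{BRT}). By Proposition \ref{expansion}, $F_r\to U_r$ in every $L^p$ as $\e\to0$. Taylor's formula then shows that
$$\e^{-1}a_r(F_r)\to\tfrac12b''(r,x_r)U_r^2,\qquad\e^{-1}c_r(F_r)\to\sigma'(r,x_r)U_r$$
in probability. These variables are bounded in $L^4$ uniformly in $r$ and $\e$, so the convergence holds in $L^2(\Omega\times[0,t])$. By \eqref{mild}, $(F_t-U_t)/\e\to V_t$ in $L^2$.

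The variable $V_t$ has chaos components of orders $0$ and $2$ only, so $\delta(V_th_t)$ has components of orders $1$ and $3$ only. Hence $E[\delta(V_th_t)|U_t]=g(U_t)$, where $g(\beta z)=\lambda z+\mu(z^3-3z)$ for some real $\lambda,\mu$. We may assume $g\ne0$. Since $E[g(U_t)]=0$, duality gives
\begin{equation}\label{lim}
\lim_{\e\to0}\frac{E[g(F_t)]}\e=E[g'(U_t)V_t]=\frac{E[g(U_t)\delta(V_th_t)]}{\beta^2}=\frac{\|g(U_t)\|_2^2}{\beta^2}.
\end{equation}
Define $\varphi$ by $\varphi(\beta z)=\beta\big(\lambda+\mu(z^2-1)\big)$. Then $g(x)=x\varphi(x)/\beta^2-\varphi'(x)$ and
$$\|\varphi(U_t)\|_2^2=\beta^2(\lambda^2+2\mu^2)\le\beta^2(\lambda^2+6\mu^2)=\beta^2\|g(U_t)\|_2^2 .$$
As $F_t\in\DD^{1,p}$ for all $p$, identity \eqref{ibp} also holds for the polynomial $\varphi$. Therefore
$$E[g(F_t)]=E\Big[\Big(\rho_{F_t}(F_t)+\frac{F_t}{\beta^2}\Big)\varphi(F_t)\Big]\le\sqrt{I(F_t\|N_t)}\,\|\varphi(F_t)\|_2 .$$
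Divide by $\e$, and use \eqref{lim} together with $\|\varphi(F_t)\|_2\to\|\varphi(U_t)\|_2$.\hfill$\square$

\subsection{Proof of Theorem \ref{additive}}
As in Corollary \ref{DHform}, the hypothesis forces $\beta>0$. Then $\gamma_t>0$, because $\inf f'>0$. Define $\bar a_s$ like $a_s$, with $f$ in place of $b$, so that
$$\tilde Y_{\e,t}-B(\bar h_t)=\int_0^t\big(f'(s,x_s)(F_s-U_s)+\bar a_s(F_s)\big)ds .$$
Here $\bar a_s(0)=\bar a_s'(0)=0$ and $|\bar a_s''(y)|\le C\e(1+|y|^n)$ for some $n$. The computation leading to \eqref{chain2}, with H\"older's inequality and Proposition \ref{expansion}, gives
$$\|\bar a_s(F_s)\|_{2,4}\le C\e\,\big\|1+|F_s|^n\big\|_8\,\|F_s\|_{2,16}^2\le C\e t .$$
If $f''$ is not continuous, mollify $f$ in $x$ and pass to the limit in this bound as in Section \ref{prelim}. Since also $\|F_s-U_s\|_{2,4}\le C\e t$, we obtain $\|\tilde Y_{\e,t}-B(\bar h_t)\|_{2,4}\le C\e t^2$.

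By \eqref{DF}, $D_r\tilde Y_{\e,t}=\sigma(r,X_r)\int_r^tf'(s,X_s)e^{\Lambda_s-\Lambda_r}ds$ for $r\le t$. Hence
$$|D\tilde Y_{\e,t}|^2\ge(\inf f')^2e^{-4\Lambda^*}\bar Q .$$
As $p_0>4$, H\"older's inequality gives $\||D\tilde Y_{\e,t}|^{-2}\|_4\le C\bar m$. Theorem \ref{general}, applied to $\tilde Y_{\e,t}$ and $\bar h_t$, now yields the result.\hfill$\square$

\end{document}
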